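\documentclass[12pt]{article}
\usepackage[small]{titlesec}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{prop}[satz]{Proposition}
\newtheorem{kor}[satz]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{deff}[satz]{Definition}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\RP}{\mathbb{R}P^3}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ul}{\underline}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}

\begin{document}
\title{\Large\bf Combinatorial resolution of the Kummer variety:\\
M\"obius strips and the 16-vertex $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{\centering Abstract}
{\small
Spreer and K\"uhnel showed by computer that bistellar flips and 16 simplicial blowups turn the 16-vertex Kummer variety into a 17-vertex triangulation of the standard PL $K3$ surface. We give a proof which can be checked by hand. We cut the Kummer variety open along the cone over a 5-vertex M\"obius strip and insert the boundary of a 5-simplex, cut open in the same way. This resolves a node without adding a vertex. After doing so at all 16 nodes, we retriangulate one 4-ball and its translates and arrive at the 16-vertex complex of Casella and K\"uhnel. In particular that complex has the standard PL structure, as Spreer and K\"uhnel conjectured.

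\medskip\noindent
\textbf{MSC 2020:} Primary 57Q15; Secondary 14J28, 57Q25, 52B70

\noindent
\textbf{Key words:} $K3$ surface, Kummer variety, combinatorial manifold, simplicial blowup, bistellar flip, hypersimplex.}

\section{Introduction}

A combinatorial triangulation of a 4-manifold fixes a PL structure, but the list of simplices rarely shows which one. For a simply connected manifold the intersection form gives only the homeomorphism type. The PL type is usually found by a computer search for bistellar flips leading to a known example. For the $K3$ surface this raises the following question.

\begin{problem}
Find a triangulation of the $K3$ surface with few vertices, and show directly that its PL structure is the standard one.
\end{problem}

Casella and K\"uhnel \cite{CK} found a 16-vertex combinatorial manifold $(K3)_{16}$ homeomorphic to the $K3$ surface. Spreer and K\"uhnel \cite{SK} introduced simplicial blowups and used them to obtain a 17-vertex triangulation of the standard PL $K3$ surface from the 16-vertex Kummer variety $(K^4)_{16}$ of \cite{Ku}. Their proof is a computation, see also \cite{ES}. Each of its 16 rounds needs a heuristic search for flips, the calculation of an intersection form, and a heuristic reduction of the complex. They conjectured that $(K3)_{16}$ is standard too. Burton and Spreer \cite{BS} attacked this conjecture by a large search, and the PL type of $(K3)_{16}$ is recorded as unknown in \cite{Bu}. We know of no other proof of the theorem of \cite{SK}, and of no earlier proof of the conjecture.

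In this article we prove both without a computer (Theorems \ref{thm:16} and \ref{thm:main}). The Kummer variety decomposes into 16 simplices and 16 hypersimplices. We resolve each node by inserting six 4-simplices. Each hypersimplex and five of the inserted simplices then form a 4-ball, which can be triangulated by 16 simplices with no interior vertex. This gives $16\cdot(1+1+16)=288$ simplices, and they are the facets of $(K3)_{16}$. Translation symmetry makes all 16 blowups have the same orientation, so no intersection form is needed. The flips are supplied afterwards by Pachner's theorem.

From \cite{SK} we take only the definition of a simplicial blowup, and Theorem \ref{thm:16} does not use the results of \cite{CK}. A precedent for identifying a minimal triangulation by means of a periodic tiling is the work of Morin and Yoshida \cite{MY} on the 9-vertex complex projective plane.

\section{The Kummer variety and the 16-vertex complex}
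\label{sec:kummer}

Vertices will be labeled by elements of $\F_{16}$, and indices are taken modulo 5. Fix $\xi\in\F_{16}$ of order 5 and put
\[
e_i=\xi^i,\qquad f_i=e_{i+2}+e_{i+3},\qquad g_i=e_{i-1}+e_{i+1},\qquad T_i=\{e_i,f_i,g_i\}.
\]
The only $\F_2$-linear relation among the $e_i$ is $e_0+\dots+e_4=0$. The $e_i,f_i,g_i$ are the 15 nonzero elements, and $T_i=\xi^i\F_4^*$. A \emph{shift} adds a constant to all indices, and a \emph{translation} adds a constant to all labels.

\begin{deff}\label{def:K}
Let $K$ be the simplicial complex on $\F_{16}$ whose facets are the translates of
\[
\{e_0,\dots,e_4\},\qquad\{f_0,\dots,f_4\},\qquad\{g_0,\dots,g_4\},
\]
and of the three 4-simplices in each of the five joins $T_i*\partial T_{i+1}$.
\end{deff}

This complex is invariant under the group $G=\operatorname{AGL}(1,16)$ of maps $x\mapsto cx+d$. It is $(K3)_{16}$; the relabeling is given in Section \ref{sec:further}.

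\medskip
The Kummer variety is $K^4=\mathbb{T}^4/_{x\sim-x}$. It has 16 singular points, the \emph{nodes}, each with link $\RP$. Any invariant rectilinear triangulation of the torus defines its PL structure, and $(K^4)_{16}$ arises in this way \cite{Ku}. We use a different one, based on the classical tiling of the root lattice $A_4$.

Let $b_0,\dots,b_4$ be the standard basis of $\mathbb{R}^5$, let $W=\{x:\sum x_i=0\}$ and $\Lambda=W\cap\mathbb{Z}^5$. Then $K^4$ is the quotient of $W$ by the maps $x\mapsto\pm x+2\lambda$, $\lambda\in\Lambda$. We label integer points by the homomorphism $b_i\mapsto e_i$. This identifies the set $\Lambda/2\Lambda$ of nodes with $\F_{16}$. The unit cubes cut $W$ into translates of the polytopes
\[
P_k=\{x\in[0,1]^5:\textstyle\sum x_i=k\},\qquad k=1,2,3,4,
\]
and $x\mapsto-x$ exchanges the types $k$ and $5-k$. Hence $K^4$ consists of 32 cells. For each $t\in\F_{16}$ there is a simplex $A_t$ of type $P_1$ with vertices $t+e_i$, and a hypersimplex $H_t$ of type $P_2$ with vertices $t+f_i$, $t+g_i$.

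The facets of $P_2$ are five tetrahedra $x_i=1$ and five octahedra $x_i=0$. We divide every octahedron in a hyperplane $x_i=\mathrm{const}$ into four tetrahedra around its diagonal parallel to $b_{i+2}+b_{i+3}-b_{i-1}-b_{i+1}$. In $H_0$ the facet $x_0=1$ is $f_2f_3g_1g_4$, and the facet $x_0=0$ splits into the tetrahedra $f_0f_{\pm1}g_0g_{\pm2}$ with independent signs. Therefore $\partial H_0$ becomes the join of two pentagons,
\begin{equation}\label{eq:join}
\partial H_0=(f_0f_1f_2f_3f_4)*(g_0g_2g_4g_1g_3).
\end{equation}
Finally we triangulate each $H_t$ as a cone from its centre. The resulting triangulation $X$ of $K^4$ is invariant under shifts and translations. We fix an orientation of $X$; translations preserve it.

We regard $X$, and the spaces derived from it below, as 4-simplices glued in pairs along tetrahedra so that labels match. In the intermediate spaces distinct faces may carry the same labels.

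\section{Blowups and disc bundles}
\label{sec:blowups}

The mapping cylinder of the Hopf map $\RP\to S^2$ is the disc bundle over $S^2$ with Euler number $\pm2$, the sign depending on the orientation. A \emph{PL blowup} of a node in an oriented pseudo manifold replaces a cone neighborhood of the node by this bundle. The result depends only on the sign, because every orientation preserving self-homeomorphism of $\RP$ is isotopic to the identity \cite{Bo}. Blowing up all nodes of $K^4$ with Euler number $-2$ is the Kummer construction of the $K3$ surface \cite{Sp,GS}. A reflection of the torus reverses the orientation of $K^4$, so using $+2$ throughout gives the same unoriented manifold. Thus:

\begin{itemize}
\item[(A)] Sixteen PL blowups of $K^4$, all of the same sign, give the standard PL $K3$ surface. Its Euler characteristic is 24.
\end{itemize}

To recognize the bundle we use its usual handle description \cite{GS}.

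\begin{itemize}
\item[(B)] Let two PL 4-balls be glued along a solid torus $U$ which is unknotted in both boundaries. The union is a 4-ball with a 2-handle attached along an unknot, hence a disc bundle over $S^2$. Up to sign, its Euler number is the intersection number on $\partial U$ of the preferred longitudes in the two 3-spheres. The boundary of the bundle is $\RP$ exactly when this number is $\pm2$.
\end{itemize}

We also use three standard facts of PL topology \cite{RS}. A PL homeomorphism between the boundaries of two PL balls extends to the balls. Two PL $d$-balls meeting in a $(d-1)$-ball of their boundaries form a PL ball. A compact PL manifold which collapses to a submanifold of the same dimension is PL homeomorphic to it, by the uniqueness of regular neighborhoods.

\section{From $K^4$ to $K3$: Resolution along 16 M\"obius strips}

\subsection*{A blowup without new vertices}

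Let $\M$ be the M\"obius strip with the five triangles $g_{i-2}g_ig_{i+2}$. Its core is the pentagon $g_0g_2g_4g_1g_3$, and its boundary is $\beta=g_0g_1g_2g_3g_4$. We locate the cone $J=0*\M$ in two spaces.

First consider the roots
\[
u_k=(-1)^k(b_{2k}-b_{2k+2}),\qquad k\in\mathbb{Z}_{10}.
\]
We have $u_{k+5}=-u_k$, and $u_k$ has the label $g_{2k+1}$. The cell $H_{f_0}$ is represented by $P_2-b_2-b_3$. By \eqref{eq:join} its boundary contains the tetrahedra $f_0+f_4f_0g_1g_4$ and $f_0+f_0f_1g_1g_4$, which are $0\,u_{-2}u_{-1}u_0$ and $0\,u_{-1}u_0u_1$. Applying shifts, we see that the ten tetrahedra $0\,u_{k-1}u_ku_{k+1}$ project to a copy of $J$ in $X$. The cell $H_{f_i}$ is adjacent to $J$ along the two tetrahedra
\begin{equation}\label{eq:lips}
0\,g_{i-1}g_{i+1}g_{i+2}\qquad\text{and}\qquad 0\,g_{i-1}g_{i+1}g_{i-2}.
\end{equation}
As $i$ varies, this accounts for both sides of all five tetrahedra of $J$.

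Second, $J$ lies in the boundary of the abstract 5-simplex on $0,g_0,\dots,g_4$. This 4-sphere has the facets
\[
\Delta=\{g_0,\dots,g_4\},\qquad C_i=\{0\}\cup\{g_j:j\ne i\}.
\]
The facet $C_i$ is adjacent to $J$ along the same two tetrahedra \eqref{eq:lips}.

\begin{deff}
The \emph{exchange at $0$} is the following operation. Undo the gluings along the five tetrahedra of $J$, both in $X$ and in this 4-sphere. Then glue each $C_i$ to $H_{f_i}$ along the two tetrahedra \eqref{eq:lips}. The exchange at $t\in\F_{16}$ is the translate of this operation, performed along $J_t=t+J$.
\end{deff}

Let $L\cong\RP$ be the link of $0$ in $X$. Let $\widehat L$ and $Q$ be obtained by cutting $L$ and $\partial\Delta$ along $\M$. Each is bounded by a torus of ten triangles, in which the vertices and the edges of $\beta$ occur once and each core edge $g_{i-1}g_{i+1}$ occurs twice. One copy of this edge belongs only to the corner of $H_{f_i}$, respectively of $C_i$. We call it \emph{short} and the other copy \emph{long}. The exchange identifies the two tori, short edges with short edges and long with long. The new link of $0$ is $L'=\widehat L\cup Q$.

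\begin{prop}\label{prop:link}
Both $\widehat L$ and $Q$ are solid tori, and $L'$ is a $3$-sphere.
\end{prop}

\begin{proof}
Cutting along $\M$ amounts to removing an open regular neighborhood of its core. In $\partial\Delta$ the core bounds the disc $g_0g_2g_4\cup g_0g_4g_1\cup g_0g_1g_3$, so $Q$ is a solid torus.

Identify $W$ with $\mathbb{C}^2$ by $z=\sum x_j\zeta^j$ and $w=\sum x_j\zeta^{2j}$, where $\zeta=\exp(2\pi\sqrt{-1}/5)$. The points $z(u_k)=(1-\zeta^2)(-\zeta^2)^k$ are the consecutive vertices of a regular decagon centred at $0$. Hence the union of the rays through the polygon $u_0u_1\dots u_9$ is the graph of an odd, positively homogeneous function $w=\phi(z)$. The shear $(z,w)\mapsto(z,w-\phi(z))$ induces a homeomorphism of $L\cong\RP$ taking the core of $\M$ to a projective line. So $\widehat L$ is a solid torus too.

It remains to show that $L'$ is simply connected, since a simply connected union of two solid tori is $S^3$. The group $\pi_1(L')$ is a quotient of $\pi_1(Q)$. In $Q$, the triangle $g_{i-1}g_ig_{i+1}$ makes the long edge $g_{i-1}g_{i+1}$ homotopic to two edges of $\beta$. A triangle of $\partial Q$ makes each short edge homotopic to a long edge and an edge of $\beta$. Thus $\beta$ generates $\pi_1(L')$.

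We contract $\beta$ using the following cells of $\widehat L$.
\begin{itemize}
\item The corner of $A_{e_i}$ is the tetrahedron $\theta_i=g_{i-1}g_{i+1}f_{i+2}f_{i+3}$. It contains the long copy of $g_{i-1}g_{i+1}$.
\item The roots $b_1-b_3$, $b_1-b_4$, $b_2-b_4$, $b_2-b_3$ give the square corner $g_2g_0g_3f_0$ of an octahedron. One half of it lies in $\M$. We use the other half $g_2f_0g_3$ and its shifts $g_{i+2}f_ig_{i+3}$.
\item The roots $b_1-b_2$, $b_1-b_4$, $b_3-b_4$, $b_3-b_2$ give another square corner $f_4g_0f_1f_0$, whose interior misses $\M$.
\end{itemize}
The boundary of the last square is null-homotopic. Its four edges lie in $\theta_1,\theta_4,\theta_3,\theta_2$, where they are homotopic to the paths
\[
f_4g_2g_0,\qquad g_0g_3f_1,\qquad f_1g_4g_2f_0,\qquad f_0g_3g_1f_4 .
\]
Pushing the loop across three of the triangles $g_{i+2}f_ig_{i+3}$ turns it into
\[
g_2\,g_0\,g_3\,g_4\,g_2\,g_3\,g_1\,g_2 .
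\]
Here four long edges lower the index by 2, and three edges of $\beta$ raise it by 1. Since $-8+3=-5$, this loop is homotopic in $Q$ to $\beta^{-1}$.
\end{proof}

At the other vertices of $J$ the exchange is harmless:

\begin{itemize}
\item[$(*)$] The link of $g_i$ is cut along the disc $D=\lk(g_i,J)$, and a 3-sphere cut along $D$, that is, a 3-ball, is inserted. Thicken $D$ to a thin 3-ball pinched along $\partial D$. The exchange replaces this ball by another ball with the same boundary. So the old and new links are PL homeomorphic by a map which is the identity outside the thin ball.
\end{itemize}

Let $R$ be the result of applying the exchange to the abstract cone $0*L$ alone. It consists of $\Delta$ and the cone $0*L'$, whose base is attached by the maps $\widehat L\to L$ and $Q\to\partial\Delta$.

\begin{prop}\label{prop:R}
$R$ is a disc bundle over $S^2$ with boundary $L$. Hence the exchange at $0$ is a PL blowup.
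\end{prop}

\begin{proof}
By Proposition \ref{prop:link} the link of $0$ in $R$ is a sphere. By $(*)$ the other vertex links are still balls. So $R$ is a PL manifold, and its boundary is $L$.

Write $0*L'=B\cup(L'\times[0,1])$, where $B$ is a smaller cone with boundary $L'\times0$, and thus a 4-ball. Let $U\subset Q$ be the complement of an open collar of $\partial Q$. Collapse $\widehat L\times[0,1]$ from its free side $\widehat L\times1$. Then collapse $\overline{Q\setminus U}\times[0,1]$ from the side $\partial Q\times[0,1]$, which has become free. What remains is the manifold
\[
B\cup(U\times[0,1])\cup\Delta ,
\]
so $R$ is PL homeomorphic to it. The solid torus $U$ is unknotted in $\partial B=L'$ and in $\partial\Delta$, since both complements are solid tori. By (B), $R$ is a disc bundle, and its Euler number is $\pm2$ because $L\cong\RP$.

The exchange replaces $0*L$ by $R$ and keeps the attachment of $L$ to the rest of the space. As $L$ has a collar in $R$, this is the same as replacing a smaller cone neighborhood of $0$ by $R$.
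\end{proof}

\begin{prop}\label{prop:Z}
The $16$ exchanges can be performed one after another, and the resulting space $Z$ is the standard PL $K3$ surface.
\end{prop}

\begin{proof}
The faces of $J_t$ not in its boundary are the five tetrahedra and the five triangles $t+\{0,g_{i-1},g_{i+1}\}$. Call them \emph{inner}. Along the edges of an inner triangle the labels differ by $g_{i-1}$, $g_{i+1}$ and $f_i$, so this triangle determines $t$. Every other triangle of $J_t$ has an edge with a difference $g_j+g_{j+1}=e_{j+3}$. Each tetrahedron contains an inner triangle. Hence no inner face of $J_t$ lies in $J_s$ for $s\neq t$.

Exchanges at other vertices therefore leave the gluings around the inner faces of $J_t$ intact. They change the link of $t$ only as in $(*)$, along discs whose interiors miss $t+\M$, and the thin balls can be chosen to meet $t+\M$ only in the boundaries of these discs. So when we come to $t$, the translation $\M\to t+\M$ still extends to an orientation preserving PL homeomorphism from $L$ to the link of $t$ which respects the sides of the strip. Consequently every exchange replaces a cone by the same \emph{oriented} bundle $R$. Now apply (A).
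\end{proof}

\subsection*{Reduction to 16 vertices}

\begin{satz}\label{thm:16}
The $16$-vertex complex $K$ is a combinatorial triangulation of the $K3$ surface with the standard PL structure.
\end{satz}

\begin{proof}
\emph{Step 1: grouping the simplices.} In $Z$, the five simplices $f_i+C_i$, inserted at the vertices $f_i$, are glued to $H_0$. The simplex $f_0+C_0=f_4f_0f_1g_1g_4$ is attached along $f_4f_0g_1g_4\cup f_0f_1g_1g_4$, and the others are its shifts. Attaching all five to $H_0$ gives an abstract PL 4-ball $H^+$. By \eqref{eq:join} its boundary is the simplicial complex formed by the shifts of the six tetrahedra
\begin{equation}\label{eq:six}
f_1f_2g_1g_4,\quad f_2f_3g_1g_4,\quad f_3f_4g_1g_4,\quad f_1f_4g_1g_4,\quad f_1f_2f_3g_1,\quad f_2f_3f_4g_4 .
\end{equation}
The last two are shifts of $f_4f_0f_1g_4$ and $f_4f_0f_1g_1$. Thus $Z$ is glued from the 48 balls $A_t$, $t+\Delta$ and $t+H^+$ along their boundary tetrahedra.

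\medskip
\emph{Step 2: another ball with the same boundary.} Consider the 4-ball
\[
D_0=\{f_1,f_3,g_4\}*\partial\{f_2,f_4,g_1\}=g_0+(T_2*\partial T_3)
\]
and its shifts $D_m$. Put $\Sigma=\{f_0,\dots,f_4\}\cup D_0\cup\dots\cup D_4$. The nine boundary tetrahedra of $D_0$ are the six in \eqref{eq:six} and
\[
\tau=f_1f_2f_3f_4,\qquad\tau'=f_1f_3f_4g_1,\qquad\tau''=f_1f_2f_4g_4 .
\]
The ball $D_0$ meets $\{f_0,\dots,f_4\}$ in $\tau$, meets $D_2$ in $\tau'$ and $D_3$ in $\tau''$, and meets $D_1$ and $D_4$ within $\tau$. Each of $\tau'$ and $\tau''$ shares a triangle with $\tau$, and $\tau'\cap\tau''\subset\tau$. So if we attach the $D_m$ to $\{f_0,\dots,f_4\}$ one at a time, each is attached along a 3-ball made of one, two or three boundary tetrahedra. Hence $\Sigma$ is a PL ball and $\partial\Sigma=\partial H^+$.

Replace each $t+H^+$ by $t+\Sigma$. We obtain a triangulation $K'$ of the same PL manifold. It has 16 vertices, and its 288 simplices carry exactly the labels listed in Definition \ref{def:K}.

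\medskip
\emph{Step 3: the faces of $K'$ are determined by their labels.} Let $n_j$ be the number of $j$-faces of $K'$. We have $n_0=16$, $n_4=288$ and $n_3=720$. The Euler characteristic gives $n_2-n_1=440$. Euler's formula, summed over the edge links, gives $2n_1=3n_2-6n_3+10n_4$. Hence $n_1=120$ and $n_2=560$. It suffices to find as many distinct faces in $K$.

All 120 edges occur, as $G$ is 2-transitive. An element of prime order in $G$ is a translation, or it fixes one point $c$ and its other orbits are sets $c+T_i$ or have length 5. So a 3-set with nontrivial stabilizer is a translate of some $T_i$, and a 4-set with nontrivial stabilizer has sum zero. Say that an edge $xy$ has \emph{direction} $i$ if $x+y\in T_i$. The group $G$ acts on directions by shifts.

The triangles $T_0$, $e_0e_1e_2$ and $e_0e_1e_3$ have the direction sets $\{0\}$, $\{1,3,4\}$ and $\{2,3,4\}$. They lie in distinct orbits, of lengths $80$, $240$ and $240$. The tetrahedra $e_0f_0g_0e_1$, $e_0e_1e_2e_3$ and $e_0g_0e_1f_1$ have nonzero sums, so their orbits have length 240. The first has three edges of equal direction. In the other two, the pairs of opposite edges have the directions
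\[
\{4,4\},\{0,3\},\{1,2\}\qquad\text{and}\qquad\{4,4\},\{0,1\},\{2,3\}.
\]
These three orbits are therefore distinct, and $K$ has 560 triangles and 720 tetrahedra. Finally, two facets of $K'$ with equal labels would share all their tetrahedra and form a connected component. So $K'=K$.
\end{proof}

\subsection*{Simplicial blowups}

We now return to simplicial complexes, in which every vertex link is a connected combinatorial 3-manifold.

\begin{deff}
If a face $\sigma$ has link $\partial\rho$ and the simplex $\rho$ is not a face, the \emph{bistellar flip} at $\sigma$ replaces $\sigma*\partial\rho$ by $\partial\sigma*\rho$. When $\sigma$ is a facet, $\rho$ is a new vertex.
\end{deff}

Flips preserve the PL type. Conversely, by Pachner's theorem \cite{Pa}, \cite[Theorem 5.9]{Li}, PL homeomorphic closed combinatorial manifolds are related by flips, up to isomorphism.

The blowups of \cite{SK} use a particular complex $\mathbf C=N_1\cup N_2$ on the vertices $1,\dots,9$, $\sa=10$, $\sbb=11$. Here $N_1$ consists of the cones with apex $\sbb$ over
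\begin{gather*}
1356,\ \ul2356,\ \ul{12}35,\ 2\ul456,\ \ul12\ul45,\ 236\ul9,\ 2\ul46\ul9,\ \ul124\ul9,\ 14\ul{59},\ 136\ul7,\ 36\ul{79},\\
46\ul89,\ 6\ul{78}9,\ \ul{47}89,\ 4\ul{57}9,\ 167\ul{\sa},\ 67\ul{8\sa},\ \ul17\ul8\sa,\ 1\ul37\ul8,\ 1\ul23\ul8,\ 1\ul28\ul{\sa},\ \ul{34}78,
\end{gather*}
followed by $123\ul{58}$ and $1\ul{27}8\sa$. The complex $N_2$ is the join of the edge $\{1,7\}$ with the disc formed by the triangles $258$, $589$, $459$, $245$, $489$, $348$.

\begin{deff}[\cite{SK}]
If the link of a vertex $v$ is isomorphic to $\partial\mathbf C$, a \emph{simplicial blowup} of $v$ replaces the star of $v$ by $\mathbf C$ along such an isomorphism.
\end{deff}

We include a direct check that $\mathbf C$ is the right space. The rest of the argument works for any triangulation of this bundle.

\begin{prop}\label{prop:C}
$\mathbf C$ is a disc bundle over $S^2$ with Euler number $\pm2$.
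\end{prop}

\begin{proof}
The given order is a shelling of $N_1$, with the minimal new face underlined at each step. So $N_1$ and $N_2$ are 4-balls. Their intersection is the solid torus $U$ formed by the cyclic chain of boundary tetrahedra
\[
1258,\ 1245,\ 1459,\ 4579,\ 4789,\ 3478,\ 1378,\ 1278 .
\]
Indeed, every other face of $N_2$ contains one of the triangles $134$, $147$, $148$, $157$, $179$, $189$, $247$, $257$, $578$, $589$, and none of these is in $N_1$.

The cycles $\kappa=(1,2,8,4,5)$ and $\lambda=(1,4,7)$ lie on $\partial U$ and run once around the chain, so they are longitudes. The first bounds the disc $\sbb*\kappa$ in $\partial N_1$, and the second bounds the triangle $147$ in $\partial N_2$. Both discs meet $U$ only in their boundaries. Thus $U$ is unknotted in both spheres, with preferred longitudes $\kappa$ and $\lambda$. These meet only in $1$ and $4$, whose coherently oriented links in $\partial U$ are $(2,4,9,5,8,3,7)$ and $(1,2,5,7,3,8,9)$. At both points the cyclic order is: $\kappa$ leaves, $\lambda$ leaves, $\kappa$ arrives, $\lambda$ arrives. So $\kappa\cdot\lambda=\pm2$, and (B) applies.
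\end{proof}

We can now prove the theorem of Spreer and K\"uhnel.

\begin{satz}\label{thm:main}
Bistellar flips, interspersed with $16$ simplicial blowups, transform $(K^4)_{16}$ into a $17$-vertex triangulation of the $K3$ surface with the standard PL structure.
\end{satz}

\begin{proof}
Let $v$ be a node of the current complex. We show that flips and one simplicial blowup realize a PL blowup of $v$ of either sign.

First, stellar subdivision at a face of positive dimension is a sequence of flips. This is Pachner's shelling argument, see \cite[Lemma 5.7]{Li}. The link of the face is a sphere of dimension at most 2, so its star is shellable. Flip the first facet of a shelling, creating a vertex $w$. Each later facet $\sigma*\rho$, with minimal new face $\rho$, is absorbed into the star of $w$ by the flip at $\sigma$. This flip is allowed because $\sigma$ has link $\partial(w*\rho)$ and $w*\rho$ is not yet a face.

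Second, any flip $\sigma*\partial\rho\to\partial\sigma*\rho$ in $\lk(v)$ is induced by flips of the whole complex. If $\rho$ is already a face of the complex, remove it by stellar subdivision. This leaves the star of $v$ unchanged, since $\rho\notin\lk(v)$. Then flip at $v*\sigma$.

By Pachner's theorem we can thus turn $\lk(v)$ into any triangulation of $\RP$. Turn it first into one with an orientation reversing automorphism, such as the barycentric subdivision of the boundary of the 4-cube modulo $\pm1$. Then turn it into $\partial\mathbf C$. Running this second sequence with or without the automorphism gives isomorphisms $\lk(v)\cong\partial\mathbf C$ of both orientation classes. Next subdivide every face which has all its vertices in $\lk(v)$ but does not belong to $\lk(v)$. Replacing the star of $v$ by $\mathbf C$ now yields a simplicial complex. By Proposition \ref{prop:C} this is a PL blowup, and we can choose its sign.

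Do this at all 16 nodes of $(K^4)_{16}$ with the same sign. By (A) the result is a combinatorial triangulation of the standard $K3$ surface. By Theorem \ref{thm:16} and Pachner's theorem, further flips transform it into $K$. One last flip at a facet adds the seventeenth vertex.
\end{proof}

\section{Further results}
\label{sec:further}

The following relabeling identifies $K$ with $(K3)_{16}$ as presented in \cite[Section 2]{SK}.
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{cccccccccccccccc}
1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\\hline
e_0&g_1&g_3&e_4&g_4&g_0&f_3&f_1&g_2&f_2&0&e_2&e_1&f_4&e_3&f_0
\end{array}
\]
The two permutations given there become $x\mapsto g_3x$ and $x\mapsto f_0(x+1)$, which generate $G$. The generating facets $(1,2,3,8,12)$ and $(1,2,5,8,14)$ become $e_4+(T_2\cup\{e_3,g_3\})$ and $f_0+\Delta$.

\begin{kor}
The complex $(K3)_{16}$ of Casella and K\"uhnel has the standard PL structure. The minimum number of vertices of a combinatorial triangulation of the standard PL $K3$ surface is $16$.
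\end{kor}

\begin{proof}
The first claim is Theorem \ref{thm:16}. The lower bound follows from the inequality $\binom{n-4}{3}\ge10(\chi-2)$ for closed connected combinatorial 4-manifolds with $n$ vertices \cite[4B]{Ku95}.
\end{proof}

The 17-vertex complex in our proof of Theorem \ref{thm:main} is a subdivision of $(K3)_{16}$. It differs from the example tabulated in \cite{SK}, which we have neither used nor rechecked. That example is standard by its construction in \cite{SK}, so the corollary shows that it is PL homeomorphic to $(K3)_{16}$. This is the form in which the conjecture was stated in \cite{SK,BS}.

\end{document}
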